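# Short proofs of the discreteness gaps for subgroups of full groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev, Carderi, Thom and Tucker-Drob proved that a faithful, discrete, ergodic action of a mixed identity free group is 1/2-discrete. We derive this in a few lines from one elementary inequality: if the supports of $g$ and $h$ meet in a set of measure $\alpha$, then the support of $[g,h]^{n!}$ has measure at most $(2+2/n)\alpha$. We also give short proofs of their other two main theorems, on mixing actions and on compact actions. All three theorems are proved in full generality, and no lemma of the original paper is assumed.

## 1. Introduction

Let $(X,\mu)$ be a standard probability space. For $g\in\operatorname{Aut}(X,\mu)$ and a subgroup $\Lambda\le\operatorname{Aut}(X,\mu)$, put
$$S(g)=\{x: gx\ne x\},\qquad \ell(g)=\mu(S(g)),\qquad \delta(\Lambda)=\inf\{\ell(g):g\in\Lambda\setminus\{1\}\},$$
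with $\delta(\{1\})=1$. The group $\Lambda$ is *discrete* if $\delta(\Lambda)>0$.

Throughout, $\Gamma$ is a countable group with a faithful measure preserving action on $(X,\mu)$, so that $\Gamma\le \operatorname{Aut}(X,\mu)$. The action is essentially free exactly when $\delta(\Gamma)=1$. The *full group* $[\Gamma]$ consists of all $g\in\operatorname{Aut}(X,\mu)$ with $gx\in\Gamma x$ almost everywhere. The action is

- *weakly mixing* if the diagonal action on $X\times X$ is ergodic;
- *mixing* if $\mu(P\cap \gamma Q)\to\mu(P)\mu(Q)$ as $\gamma\to\infty$, for all measurable $P,Q$;
- *compact* if $\Gamma$ has compact closure in the weak topology of $\operatorname{Aut}(X,\mu)$.

The weak topology is the Polish group topology in which $u_n\to1$ means $\mu(u_nP\,\triangle\,P)\to0$ for all measurable $P$.

A *word* is an element $w\in\Gamma*\langle z\rangle$, and $w(k)\in\Gamma$ is its value at $z=k$. The group $\Gamma$ is *mixed identity free* (MIF) if every nontrivial word takes a value other than $1$.

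The following are Theorems 1.2, 1.1 and 1.3 of Alekseev, Carderi, Thom and Tucker-Drob [1].

**Theorem A.** *If $\Gamma$ is MIF and discrete and the action is ergodic, then $\delta(\Gamma)\ge 1/2$.*

**Theorem B.** *Assume that either*

1. *$\Gamma$ is MIF and the action is weakly mixing and essentially free, or*
2. *$\Gamma$ is torsion-free and the action is mixing.*

*If $g\in[\Gamma]$ and $0<\ell(g)<1/3$, then $\langle\Gamma,g\rangle$ is not discrete. In particular, $\Gamma$ is contained in a maximal discrete subgroup of $[\Gamma]$.*

**Theorem C.** *If $\Gamma$ is MIF and discrete and the action is ergodic and compact, then the action is essentially free.*

The necessary condition $g\neq1$ in Theorem B is implicit in [1].

### Previous work

The proofs in [1] are the only ones I know. That paper asks, following Glasner, whether $1/2$ can be replaced by $1$ in Theorem A. Chakraborty [4] has confirmed this for generalized Bernoulli actions and for affine actions on compact abelian groups. We do not settle the general question.

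The basic strategy goes back to Jordan and Bochert (see [7]). One takes an element $g$ of nearly minimal support and forms its commutator with a conjugate $h$. The classical bound $\ell([g,h])\le3\mu(S(g)\cap S(h))$ then leads to the constant $1/3$.

Reaching $1/2$ is the hardest part of [1]. That proof combines a quantitative recurrence lemma, the analysis of a family of nonlinear recursions, and a tower of iterated commutators to produce an element of large order and nearly minimal support. It then applies recurrence twice more, uses a refined commutator bound, and solves an approximate quadratic inequality.

### What is new

The new ingredient is the following inequality, valid for all $g,h\in\operatorname{Aut}(X,\mu)$ and $n\ge1$:
$$\ell\big([g,h]^{n!}\big)\le\Big(2+\frac2n\Big)\,\mu\big(S(g)\cap S(h)\big).\tag{1}$$
It is proved by counting edges in a graph, and it replaces all the steps listed in the preceding paragraph. Theorem A then follows by applying MIF to the single word $[g,zgz^{-1}]^{n!}$.

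The other two proofs are simplified as follows.

- For Theorem B(1) we use essentially the same words as [1], but need only one nontrivial commutator. This removes the recursive upper and lower support bounds and the final approximation argument.
- For Theorem B(2), a direct application of mixing replaces the two lemmas on factors.
- For Theorem C, one double commutator replaces the construction of elements of large order, the conjugation-invariant neighbourhoods and the refined commutator bound.

The idea of killing short cycles of a commutator by taking a power appears in Bamberg, Gill, Hayes, Helfgott, Seress and Spiga [2]. They use random conjugates in finite symmetric groups and equidistribution on tuples, whereas (1) holds for every pair $g,h$. The edge count is the standard argument for the lower bound on cost, going back to Levitt [6]. The factor $2$ is suggested by the rank estimate that comes from $gh-hg=(g-1)(h-1)-(h-1)(g-1)$; see for example [3, §5]. The lemmas in Section 3 are standard, and we include their proofs.

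### Conventions

We write $[g,h]=ghg^{-1}h^{-1}$. We take $X$ to be a Borel subset of $[0,1]$ and represent transformations by Borel bijections. The set $S(g)=S(g^{-1})$ is $g$-invariant, $S(kgk^{-1})=kS(g)$, and $S(gh)\subseteq S(g)\cup S(h)$.

## 2. The commutator inequality

**Lemma 1.** *Let $g,h\in\operatorname{Aut}(X,\mu)$, $A=S(g)\cap S(h)$ and $c=[g,h]$. Then $\ell(c)\le3\mu(A)$, and $\ell(c^{n!})\le(2+2/n)\mu(A)$ for every $n\geq1$.*

*Proof.* Form a graph on $X$ by joining each $a\in A$ to $ga$ and to $ha$. Write $x\sim y$ if $x$ and $y$ lie in the same component.

*Step 1: each $c$-orbit lies in one component.* If $y\in S(g)$ then $y\sim hy$, because either $hy=y$ or $y\in A$. Likewise, if $y\in S(h)$ then $y\sim gy$. Hence:

- if $x\in A$, then $ghx\sim hx\sim x\sim gx\sim hgx$;
- if $x\in S(g)\setminus S(h)$, then $ghx=gx\sim hgx$;
- if $x\in S(h)\setminus S(g)$, then $ghx\sim hx=hgx$;
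- otherwise $ghx=x=hgx$.

Since $c(hgx)=ghx$, we have $cy\sim y$ for every $y$. In particular, a point moved by $c$ is an endpoint of an edge. So $S(c)\subseteq A\cup gA\cup hA$, which gives the first bound.

*Step 2: a small set meeting all long orbits.* Let $Y=S(c^{n!})$. This set is $c$-invariant, and each $y\in Y$ differs from $cy,\dots,c^ny$. Enumerate the rational intervals as $I_1,I_2,\dots$. The sets
$$U_j=\{y\in Y\cap I_j:\ cy,\dots,c^ny\notin I_j\}$$
therefore cover $Y$. From each $c$-orbit in $Y$, keep the points of the first $U_j$ that meets it. The resulting Borel set $M$ meets every $c$-orbit in $Y$, and $M,cM,\dots,c^nM$ are disjoint subsets of $Y$. Thus $\mu(M)\le\mu(Y)/(n+1)$.

*Step 3: counting edges.* Let $d(x)$ be the graph distance from $x$ to $M$. It is a Borel function, and by Step 1 it is finite on $Y$. For $t\in\{g,h\}$ and $a\in A$, let $f_t(a)$ be whichever of $a$ and $ta$ has the larger value of $d$, taking $a$ in case of a tie. The map $f_t$ is the identity on one part of $A$ and equals $t$ on the rest, so $\mu(f_t(A))\le\mu(A)$.

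Each $y\in Y\setminus M$ is the farther endpoint of the first edge of a shortest path from $y$ to $M$. Hence $Y\subseteq M\cup f_g(A)\cup f_h(A)$, and
$$\mu(Y)\le\frac{\mu(Y)}{n+1}+2\mu(A).$$
Rearranging gives the second bound. ∎

## 3. Choosing the conjugating element

The first lemma is a standard property of MIF groups; compare [5, §5] and [1, Proposition 2.3].

**Lemma 2.** *Let $\Gamma$ be MIF, let $W$ be a finite set of nontrivial words, and let $F\subseteq\Gamma$ be finite. There is $u\in\Gamma$ with $w(ut)\ne1$ for all $w\in W$ and $t\in F$.*

*Proof.* The substitution $z\mapsto zt$ is an automorphism of $\Gamma*\langle z\rangle$, so the words $w(zt)$ are nontrivial. List them as $w_1,\dots,w_r$. We find a point where none of them equals $1$ by induction on $r$. The case $r=1$ is the definition of MIF.

Let $r\ge2$. An MIF group is nontrivial, so fix $\gamma\in\Gamma\setminus\{1\}$. Conjugating a word does not change the set where it equals $1$. After conjugating by a large power of $z$, we may assume that the reduced forms of $w_1$ and $w_2$ begin and end with nonzero powers of $z$. Then
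$$[w_1,\gamma w_2\gamma^{-1}]=w_1\,\gamma\,w_2\,\gamma^{-1}\,w_1^{-1}\,\gamma\,w_2^{-1}\,\gamma^{-1}$$
is reduced, hence nontrivial. It equals $1$ wherever $w_1$ or $w_2$ does. Replace $w_1,w_2$ by this word and apply the induction hypothesis. ∎

The next lemma uses the least-norm proof of the mean ergodic theorem, due to Alaoglu and Birkhoff. It takes the place of the results of Khintchine and of Bergelson and Rosenblatt quoted in [1].

**Lemma 3.** *Let $\Gamma$ be MIF and act ergodically. Let $S\subseteq X$ have measure $s$, let $\varepsilon>0$, and let $W$ be a finite set of nontrivial words. There is $k\in\Gamma$ with $w(k)\ne1$ for all $w\in W$ and*
$$\mu(S\cap kS)<s^2+\varepsilon.$$
*If the action is weakly mixing, we can also require $|\mu(S\cap kS)-s^2|<\varepsilon$.*

*Proof.* Put $f=1_S-s$. Then $\|f\|_2\le1$ and $\langle kf,f\rangle=\mu(S\cap kS)-s^2$.

The closed convex hull of $\Gamma f$ in $L^2(X,\mu)$ has a unique vector of least norm. This vector is invariant and has integral $0$, so it is $0$ by ergodicity. Hence some finite convex combination $v=\sum_{t\in F}p_t\,tf$ has $\|v\|_2<\varepsilon$. Take $u$ from Lemma 2. Since
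$$\sum_{t\in F}p_t\langle utf,f\rangle=\langle uv,f\rangle<\varepsilon,$$
one of the elements $k=ut$ works.

In the weakly mixing case, apply the same argument to $f\otimes f$ on $X\times X$, with $\varepsilon^2$ in place of $\varepsilon$. It gives $\langle kf,f\rangle^2<\varepsilon^2$. ∎

## 4. Proof of Theorem A

Put $\delta=\delta(\Gamma)>0$. Let $g\in\Gamma\setminus\{1\}$ and $n\ge1$. The word
$$w=[g,zgz^{-1}]^{n!}=\big(g\,z\,g\,z^{-1}g^{-1}z\,g^{-1}z^{-1}\big)^{n!}$$
is reduced, hence nontrivial. Lemma 3 gives $k\in\Gamma$ with $w(k)\ne1$ and $\mu(S(g)\cap kS(g))<\ell(g)^2+1/n$. By Lemma 1,
$$\delta\le\ell(w(k))\le\Big(2+\frac2n\Big)\Big(\ell(g)^2+\frac1n\Big).$$
Let $n\to\infty$ and take the infimum over $g$. This gives $\delta\le2\delta^2$, so $\delta\ge1/2$. ∎

## 5. Proof of Theorem B

**Claim.** *Let $g\in[\Gamma]$, $S=S(g)$ and $s=\mu(S)\in(0,1)$, and let $0<\varepsilon<s^2/2$. There is $k\in\Gamma$ such that $\mu(S\cap kS)<s^2+\varepsilon$ and $h=kgk^{-1}$ does not commute with $g$.*

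*Proof in case (1).* Choose a finite $E\subseteq\Gamma$ such that $R=\{x:gx\notin Ex\}$ has measure less than $s^2/8$. For $e_1,\dots,e_4\in E$ with $e_2,e_4\ne1$, the words $e_1ze_2z^{-1}$ and $ze_3z^{-1}e_4$ are different, since their reduced forms end in $z^{-1}$ and $e_4$ respectively. Lemma 3, applied to their quotients, gives $k$ with $|\mu(S\cap kS)-s^2|<\varepsilon$ and
$$e_1ke_2k^{-1}\ne ke_3k^{-1}e_4\quad\text{for all such }e_1,\dots,e_4.\tag{2}$$

We have $\mu(S\cap kS)>s^2/2>4\mu(R)$. So for a positive measure set of $x\in S\cap kS$, none of the four points
$$hx,\qquad k^{-1}x,\qquad k^{-1}gx,\qquad x$$
lies in $R$. At these points $g$ agrees with elements $e_1,e_2,e_3,e_4\in E$ respectively, and $e_2,e_4\ne1$ because $k^{-1}x,x\in S$. Thus
$$ghx=e_1ke_2k^{-1}x,\qquad hgx=ke_3k^{-1}e_4x.$$
By (2) and essential freeness, these differ for almost every such $x$.

*Proof in case (2).* Choose $\gamma\in\Gamma\setminus\{1\}$ such that $B=\{x:gx=\gamma x\}$ has positive measure. Since $\gamma$ has infinite order, it is a mixing transformation, and in particular ergodic. So $D=S\setminus\gamma^{-1}S$ has positive measure. For $k=\gamma^n$ with $n$ large, mixing gives
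$$\mu(S\cap kS)<s^2+\varepsilon\qquad\text{and}\qquad\mu(B\cap kD)>0.$$
As $k$ commutes with $\gamma$, every $x\in B\cap kD$ satisfies $x\in kS$ and $gx=\gamma x\notin kS$. Thus $g$ does not preserve $kS=S(h)$, so it does not commute with $h$. This proves the claim.

Now let $\Gamma\le\Lambda\le[\Gamma]$ with $\delta=\delta(\Lambda)<1$. For $g\in\Lambda$ with $0<\ell(g)<1$ and all small $\varepsilon>0$, the claim and Lemma 1 give
$$\delta\le\ell([g,h])\le3(\ell(g)^2+\varepsilon).$$
Hence $\delta\le3\delta^2$. So every discrete group between $\Gamma$ and $[\Gamma]$ has $\delta\ge1/3$, which is the first assertion of the theorem.

The group $\Gamma$ is itself discrete. In case (1) it acts essentially freely by assumption. In case (2) each $\gamma\ne1$ is ergodic and preserves the non-null set $S(\gamma)$, so $\ell(\gamma)=1$. The condition $\delta\ge1/3$ passes to unions of chains, so Zorn's lemma gives a maximal discrete subgroup of $[\Gamma]$ containing $\Gamma$. ∎

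## 6. Proof of Theorem C

Put $\delta=\delta(\Gamma)>0$. We show that
$$\delta\le\mu(S(g)\cap S(h))\qquad\text{for all }g,h\in\Gamma\setminus\{1\}.\tag{3}$$
This is clear if $g=h$. Otherwise the word
$$w=\big[[g,z],[h,z]\big]=g\,z\,g^{-1}z^{-1}h\,z\,(h^{-1}g)\,z^{-1}g^{-1}z\,h\,z^{-1}h^{-1}$$
is nontrivial, since the right side is reduced.

Let $V$ be a weak neighbourhood of $1$. Compactness gives a finite $F\subseteq\Gamma$ with $\Gamma\subseteq VF^{-1}$. For $u$ as in Lemma 2, some $ut$ with $t\in F$ lies in $V$, and $w(ut)\ne1$. So there are $u_n\in\Gamma$ with $u_n\to1$ weakly and $w(u_n)\ne1$.

The elements $a_n=[g,u_n]$ and $b_n=[h,u_n]$ also tend weakly to $1$. From $[p,q]=p\cdot qp^{-1}q^{-1}$ we get $S([p,q])\subseteq S(p)\cup qS(p)$. Applying this twice to $w(u_n)=[a_n,b_n]$ gives
$$S(w(u_n))\subseteq S(g)\cup u_nS(g)\cup b_nS(g)\cup b_nu_nS(g).$$
Hence $\mu(S(w(u_n))\setminus S(g))\to0$. The same argument for $w(u_n)^{-1}=[b_n,a_n]$ gives $\mu(S(w(u_n))\setminus S(h))\to0$. Since $\ell(w(u_n))\ge\delta$, (3) follows.

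Take $h=kgk^{-1}$ in (3), with $k$ from Lemma 3. Then $\delta\le\ell(g)^2+\varepsilon$ for every $g\neq1$ and $\varepsilon>0$. So $\delta\le\delta^2$, and $\delta=1$. ∎

## 7. Two remarks

**Inequality (1) is sharp whenever $n+1$ is an odd prime.** Write $n=2m$, and give $\{0,1,\dots,m,1',\dots,m'\}$ the uniform measure. Let $g=(0\ 1\ \cdots\ m)$ and $h=(1\ 1')\cdots(m\ m')$. Their supports share $m$ points. The commutator $g\cdot hg^{-1}h^{-1}$ is a product of two $(m+1)$-cycles with exactly one common point, so it is an $(n+1)$-cycle. Since $n+1$ does not divide $n!$, both sides of (1) equal $1$.

**Theorem B(2) holds under a weaker hypothesis.** It suffices that every $\gamma\in\Gamma\setminus\{1\}$ be a weakly mixing transformation. The two correlations used in the claim then converge along a common set of integers $n$ of density one, and the proof is otherwise unchanged.
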